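\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newcommand\proof{\par\noindent{\bf Proof:\ }}
\newcommand\qed{\hfill$\blacksquare$\par\medskip}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
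\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\vt}{\vartheta}
\newcommand{\Lam}{\Lambda}
\newcommand{\bfmu}{\boldsymbol{\mu}}

\begin{document}

\title{Kostant sections for graded Lie algebras over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a simple, simply connected Chevalley group with Lie algebra $\fg$, and let
$$\fg=\bigoplus_{i\in\bz/m}\fg_i$$
be a grading of period $m\geq 1$. A connected reductive group $G_0$ with Lie algebra $\fg_0$ acts on $\fg_1$. Over $\bc$ the invariants of this action form a polynomial ring. This is due to Chevalley for $m=1$, to Kostant and Rallis \cite{KR} for $m=2$, and to Vinberg \cite{Vin} in general. Popov conjectured that there is always a {\it Kostant section}, that is, an affine subspace $\fv\subset\fg_1$ whose coordinate ring is identified with the ring of invariants by restriction.

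Panyushev \cite{Pan} proved the conjecture for principal gradings, and Levy \cite{Levy1,Levy2} proved it for the classical types and for $G_2$, $F_4$ and ${}^3D_4$. Reeder, Levy, Yu and Gross \cite{RLYG} finished the proof by classifying the gradings of positive rank in type $E$. These results are valid over an algebraically closed field under two restrictions on the characteristic $p$: it must not divide $m$, and the bad or torsion primes of $G$ are excluded.

The representation $\fg_1$ itself needs neither restriction. It is defined over $\bz$ for an inner grading. In general it is defined in every characteristic not dividing the order $e$ of the underlying diagram automorphism. In this paper we find exactly which further primes must be avoided. We attach to each grading an explicit divisor $N$ of $30$, and prove the following for all primes $p\nmid e$ (Thm.~\ref{main}).
\begin{itemize}
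\item If $p\nmid N$, there is a Kostant section in characteristic $p$, and the invariants form a polynomial ring with the same degrees as over $\bc$. For an inner grading a single section works over every $\bz[1/N]$-algebra.
\item If $p\mid N$, some invariant in characteristic $p$ does not lift to characteristic zero. If moreover $p$ is odd, there is no Kostant section in characteristic $p$ at all.
\end{itemize}
This decides Popov's conjecture in every odd characteristic not dividing $e$. The number $N$ is always prime to $m$, so the conjecture holds whenever $p$ divides $m$, even if $p$ is bad. For example, the half-spin representation of $\Spin_{16}$ has $N=15$. In characteristic $2$ it has a Kostant section and polynomial invariants of degrees $2,8,12,14,18,20,24,30$, while in characteristics $3$ and $5$ it has no Kostant section.

The main idea is to study the operator $\ad E$ on the negative root spaces, where $E$ is a principal nilpotent element of the Levi subalgebra found in \cite{RLYG}. Its kernel modulo $p$ lies in the degrees of the generators of the Chow ring of the corresponding group. These are the $p$-exceptional degrees of Kac \cite{Kac}, and only those divisible by $m$ affect the slice through $E$ in $\fg_1$. If there are none, the Bruhat decomposition of $G_0$ shows that the slice meets the null cone only at $E$, and this suffices to make it a section over the integers. The argument needs neither a Cartan subspace in characteristic $p$ nor transversality of the slice, both of which can fail when $p\mid m$. If some exceptional degree is divisible by $m$, we write down an invariant of that degree which does not lift.

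The closest earlier work over rings concerns $m=1$. There the section over $\bz[1/N]$ was constructed by Adler, Fintzen and Varma \cite{AFV}, following Riche \cite{Riche} and using Springer's calculations \cite{Spr}. We borrow their method of clearing denominators, which comes from \cite{CR}. For general $m$, Fintzen and Romano \cite{FR} and Fintzen \cite{Fin} showed that the existence of stable and of semistable vectors does not depend on $p$. Particular representations in small characteristic are studied in \cite{Fisher,RS,GG}, and some of our negative cases can also be deduced from \cite{KM}.

Our proof takes the classification over $\bc$ as input. We do not treat outer gradings with $p=e$. When $p=2$ divides $N$, a section with smaller degrees may still exist in characteristic $2$. We give an example of this but do not classify such sections.

\section{Gradings over rings}

\subsection{$\mu_m$-actions and their invariants}\label{setup}

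Fix a pinning $(T,B,\{E_\alpha\})$ of $G$ over $\bz$, with Weyl group $W$, and a pinned automorphism $\vt$ of order $e\in\{1,2,3\}$. Let $\check\rho$ be the half-sum of the positive co-roots. Put $\mathcal O=\bz[1/e,\zeta_e]$ and identify $\bfmu_e$ with $\langle\vt\rangle$ over $\mathcal O$. Given a multiple $m$ of $e$ and a $\vt$-fixed co-weight $\check\lambda$, we let $\bfmu_m$ act on $G$ by
\begin{equation}\label{action}
\varrho(\zeta)=\check\lambda(\zeta)\times\zeta^{m/e}.
\end{equation}
The weight spaces $\fg_i$ form a grading over $\mathcal O$. It is {\bf inner} if $e=1$. It is {\bf principal} if, up to conjugacy, $\langle\alpha,\check\lambda\rangle\equiv1 \bmod m$ for all simple roots $\alpha$. We use the same terms for any pinned reductive group.

Over an algebraically closed field in which $e\neq0$, every action of $\bfmu_m$ with the same outer part is conjugate to one of the form \eqref{action}. The conjugacy classes are described by Kac coordinates, independently of the field; see \cite[2.3]{RLYG} and also \cite{KY}.

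The identity component $G_0$ of the fixed-point scheme is a reductive $\mathcal O$-group with split maximal torus $T_0=T^\vt$ (\cite[A.8.10, A.8.12]{CGP}, \cite[3.1.3]{Con}). Put $V=\fg_1$. Our choice of the simply connected form of $G$ affects $V$ only when $m=e$. For an $\mathcal O$-algebra $A$ let
$$I(A)=A[V]^{G_0}$$
be the ring of invariants of the group scheme $G_0$ over $A$. Its formation commutes with flat base change. The degrees $d_1,\dots,d_r$ of the generators of $I(\bc)$ are the {\bf degrees} of the grading, and $r$ is its {\bf rank}.

\begin{definition}
A {\bf Kostant section over $A$} is an affine subspace $\fv=E+\fu$, where $E\in V_A$ and $\fu$ is a free direct summand of $V_A$, such that restriction $I(A')\to A'[\fv]$ is bijective for every $A$-algebra $A'$.
\end{definition}
Over a field this is the usual notion.

Throughout, $k$ is an algebraically closed field of characteristic $p>0$ with $p\nmid e$. We let $\Lam$ be its ring of Witt vectors, regarded as an $\mathcal O$-algebra, and $K$ an algebraic closure of $\Lam[1/p]$. Two actions of $\bfmu_m$ on $G_\Lam$ which are conjugate over $k$ are conjugate over $\Lam$, because their transporter is smooth \cite[XI.5.2]{SGA}. Hence over $\Lam$ we may replace \eqref{action} by any action of the same form which is conjugate to it over $K$.

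Reduction modulo $p$ embeds $I(\Lam)\otimes k$ in $I(k)$. Its image $\bar I$ is the ring of {\bf liftable} invariants, and has Hilbert series $\prod(1-t^{d_i})^{-1}$. By Seshadri \cite[Thms.~2, 3]{Ses}, $I(\Lam)$ is finitely generated and $\Spec I(k)\to\Spec\bar I$ is bijective on $k$-points. Since both rings are graded,
\begin{equation}\label{dim}
I(k)\ \text{ is finite over }\ \bar I,\qquad\text{and}\qquad \dim I(k)=r.
\end{equation}

A vector over an algebraically closed field is {\bf null} if all homogeneous invariants of positive degree vanish on it. By the Hilbert--Mumford criterion, this means that some $G_0$-conjugate of it has only positive weights for some co-character of $T_0$.

\subsection{Results in characteristic zero}

Vinberg \cite{Vin} showed that over $\bc$ the null cone has codimension $r$ and consists of finitely many orbits. He also showed that the little Weyl group $W(\fc)=N_{G_0}(\fc)/Z_{G_0}(\fc)$ of a Cartan subspace $\fc$ has order $d_1\cdots d_r$. We need two further results. In the first, the group may be semisimple.

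\begin{thm}[{\cite[Thms.~3.3, 3.5]{Pan}}]\label{pan}
Suppose $\langle\alpha,\check\lambda\rangle\equiv1\bmod m$ for all simple $\alpha$, and let $E=\sum E_\alpha$. If $\fu$ is a $\check\rho$-stable complement to $[\fg_0,E]$ in $\fg_1$ over $\bc$, then $E+\fu$ is a Kostant section over $\bc$. The degrees of the grading are the degrees $d$ of those basic $W$-invariants whose $\vt$-eigenvalue $\varepsilon$ satisfies $\varepsilon\zeta^d=1$, where $\zeta$ has order $m$.
\end{thm}

\begin{thm}[{\cite[Thm.~10.3]{RLYG}}]\label{levi}
For an inner grading one can choose a base of the roots of $T$, and a subset $J$ of it, with the following properties. We have $\langle\alpha,\check\lambda\rangle\equiv1\bmod m$ for all $\alpha\in J$. If $L$ is the derived group of the Levi subgroup attached to $J$, then restriction $\bc[\fg_1]^{G_0}\to\bc[\fl_1]^{L_0}$ is bijective.
\end{thm}

In \cite{RLYG} this is stated for a Levi subgroup on which $\varrho(\zeta)$ acts as $\check\rho_L(\zeta)$. Such a subgroup contains a maximal torus of $G_0$, which we have conjugated to $T$. If $r=0$ we take $J=\varnothing$. Note that $L$ is simply connected.

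\subsection{Exceptional primes}

The Chow ring modulo $p$ of $G_\bc$ is the quotient of $H^*(G/B,\mathbb F_p)$ by the ideal generated by $H^2$. The codimensions of a minimal set of homogeneous generators of this ring are the {\bf $p$-exceptional degrees} of $G$. They were tabulated by Kac \cite{Kac}. There are none for $p>5$, and each occurs once.

\begin{center}
{\small Table 1: The $p$-exceptional degrees}
$$\begin{array}{cccc}
\hline
\text{type}&p=2&p=3&p=5\\
\hline
A_n,\ C_n&-&-&-\\
B_n&\text{odd } d,\ 3\leq d\leq n&-&-\\
D_n&\text{odd } d,\ 3\leq d\leq n-1&-&-\\
G_2&3&-&-\\
F_4,\ E_6&3&4&-\\
E_7&3,5,9&4&-\\
E_8&3,5,9,15&4,10&6\\
\hline
\end{array}$$
\end{center}
By inspection, a $p$-exceptional degree is prime to $p$ and is never a degree of $W$.

\begin{definition}
For an inner grading, let $N$ be the product of the primes $p$ such that some simple factor of the group $L$ in Thm.~\ref{levi} has a $p$-exceptional degree divisible by $m$. For the principal gradings of type ${}^2E_6$ with $m=2,4$ let $N=3$. For the principal grading of type ${}^3D_4$ with $m=3$ let $N=2$. For all other outer gradings let $N=1$.
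\end{definition}

The following is our main result. It shows in particular that $N$ does not depend on the choice of $L$.

\begin{thm}\label{main}
Let $k$ be algebraically closed of characteristic $p\nmid e$. For any grading \eqref{action} the following are equivalent.
\begin{enumerate}
\item The prime $p$ does not divide $N$.
\item There is a Kostant section over $\Lam$.
\item The ring $k[\fg_1]^{G_0}$ is polynomial, with generators of degrees $d_1,\dots,d_r$.
\item Every element of $k[\fg_1]^{G_0}$ is liftable.
\end{enumerate}
When they hold, $k[\fg_1]$ is a free module over $k[\fg_1]^{G_0}$. If $p$ is odd they are also equivalent to:
\begin{enumerate}
\item[5.] There is a Kostant section over $k$.
\end{enumerate}
Finally, an inner grading has a Kostant section over $\bz[1/n]$ if and only if $N\mid n$.
\end{thm}

Since $N$ is prime to $m$, we obtain:

\begin{cor}
If $p$ divides $m$ but not $e$, then there is a Kostant section over $k$, and $k[\fg_1]^{G_0}$ is polynomial with the same degrees as in characteristic zero.
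\end{cor}

In types $A_n$ and $C_n$ we always have $N=1$. In types $B_n$ and $D_n$ with $e\leq2$ we have $N=1$ whenever $m$ is even. For type $E$ the group $L$ is listed in \cite[Tables 19--21]{RLYG}. With the names used there for the gradings, the result is as follows.

\begin{center}
{\small Table 2: The inner gradings of type $E$ with $m>1$ and $N>1$}
$$\begin{array}{clll}
\hline
N&E_6&E_7&E_8\\
\hline
2&3_a,\,3_c,\,3_d,\,3_d'&3_a\text{--}3_d,\ 5_a\text{--}5_c,\ 9_a&3_b\text{--}3_d,\ 5_b\text{--}5_f,\ 9_a\text{--}9_e,\ 15_a\\
3&2_a,\,4_a&2_a,\ 2_b,\ 4_a\text{--}4_c&2_b,\ 4_a\text{--}4_d,\ 10_a\\
5&&&6_a\\
6&&&5_a\\
10&&&3_a\\
15&&&2_a\\
\hline
\end{array}$$
\end{center}

{\bf Example:\ } The grading $5_a$ of $E_8$ gives the space of genus one models of degree five, with invariants $c_4,c_6$ of degrees $20,30$ (see \cite{Fisher}). The exceptional degrees divisible by $5$ are $5,10,15$, for $p=2,3,2$ respectively. These are the weights of the coefficients $a_1,a_2,a_3$ of a Weierstrass equation, and the primes by which one divides to remove them.

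\medskip
The implications $2\Rightarrow3\Rightarrow4$ and the freeness are proved in section \ref{restriction}. The sections over $\Lam$ and $\bz[1/N]$ are constructed in section \ref{construction}. We prove $4\Rightarrow1$ in section \ref{nonlift} and $5\Rightarrow4$ in section \ref{odd}. The implication $2\Rightarrow5$ is trivial, and the necessity of $N\mid n$ follows from $2\Rightarrow1$.

\section{Restriction to affine subspaces}\label{restriction}

\begin{lemma}\label{dominant}
Let $F=k$ or $K$. If an affine subspace $\fv\subset V_F$ of dimension $r$ contains exactly one null vector, then $I(F)\to F[\fv]$ is injective.
\end{lemma}
\proof By \eqref{dim}, $\fv\to\Spec I(F)$ is a morphism between irreducible varieties of dimension $r$. It has a finite nonempty fiber, so it is dominant.
\qed

The surjectivity in the next lemma is proved as in \cite{CR,AFV}.

\begin{lemma}\label{criterion}
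Let $A$ be $\Lam$ or, for an inner grading, $\bz[1/n]$. Let $\fv=E+\fu$, with $E\in V_A$ and $\fu$ a direct summand of $V_A$. Suppose that $\fv$ is a Kostant section over the fraction field of $A$, and that $I(k)\to k[\fv]$ is injective for the algebraic closure $k$ of each residue field $A/p$. Then $\fv$ is a Kostant section over $A$.
\end{lemma}
\proof Given $\phi\in A[\fv]$, choose $f\in I(A)$ and $a\neq0$ in $A$ with $f|_\fv=a\phi$, where $a$ has as few prime factors as possible. If a prime $p$ divides $a$, then $f \bmod p$ vanishes on $\fv$. Hence $f\in pI(A)$, contrary to the choice of $a$. So $a$ is a unit, and restriction is surjective over $A$ and over every $A$-algebra $A'$.

Let $\mathfrak a\subset A[V]$ be the ideal of $\fv$, and define
$$\delta:\mathfrak a\longrightarrow A[G_0\times V],\qquad (\delta f)(g,x)=f(gx)-f(x).$$
As $A[\fv]$ is free, $\mathfrak a\otimes A'$ is the ideal of $\fv_{A'}$. Thus $\ker(\delta\otimes A')$ is the kernel of $I(A')\to A'[\fv]$. By hypothesis $\delta$ is injective and remains so modulo each prime. Its target is flat, so its cokernel is torsion-free and hence flat. Therefore $\delta\otimes A'$ is injective for all $A'$.
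\qed

If there is a Kostant section over $\Lam$, then $\bar I=I(k)\simeq k[\fv]$. A connected graded algebra which is polynomial has homogeneous free generators, and their degrees are determined by its Hilbert series. This proves $2\Rightarrow3$. Comparing the Hilbert series of $\bar I\subset I(k)$ gives $3\Rightarrow4$.

For the freeness, note that every null vector over $k$ lifts to a vector over $\Lam$ which is null over $K$. This follows from the Hilbert--Mumford criterion and the smoothness of $G_0$. So the null cone over $k$ lies in the special fiber of the closure of the generic null cone, and has codimension at least $r$. Under condition 3 the generators of $I(k)$ therefore form a homogeneous regular sequence, and $k[V]$ is free over $I(k)$.

\section{The principal nilpotent element modulo $p$}

The grading plays no role in this section. Let $E=\sum E_\alpha$, and let $\fg=\oplus\fg(j)$ be the decomposition by heights of roots, with $\fg(0)=\ft$. Let $B^-=TU^-$ be the Borel subgroup opposite to $B$, with Lie algebra $\fb^-=\ft\oplus\fn^-$.

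\subsection{The kernel of $\ad E$}

\begin{prop}\label{kernel}
For $d\geq1$, the kernel of $\ad E:\fg(-d)_k\to\fg(1-d)_k$ is a line if $d$ is a $p$-exceptional degree of $G$, and is zero otherwise.
\end{prop}

The elementary divisors of these maps were found case by case by Springer \cite[2.4--2.6]{Spr}. We give a proof which explains the role of the Chow ring. It is an integral form of the description of cohomology by zero schemes of vector fields, due over $\bc$ to Akyildiz and Carrell \cite{AC} and made equivariant in \cite{BC,HR}.

\medskip
\proof In type $C_n$, $n\geq1$, the element $E$ is a single Jordan block on the natural module. It commutes with no nonzero strictly lower triangular matrix, which proves this case. In the other types no root is divisible by $p$ in the weight lattice. We may also assume $d\geq2$, since $\ad E$ maps $\fg(-1)$ isomorphically onto $\ft$.

We use two consequences of the Bruhat decomposition, valid over any algebraically closed field.
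\begin{enumerate}
\item[(a)] If $\Ad(g^{-1})E\in\fb$, then $g\in B$.
\item[(b)] If $x\in E+\fb^-$ and $\Ad(g^{-1})x\in\fb$, then $g\in uB$ with $u\in U^-$, and $\Ad(u^{-1})x\in E+\ft$.
\end{enumerate}
Indeed, write $g\in bwB$ with $b\in B$ in case (a), and $g\in uwB$ with $u\in U^-$ in case (b). Then $\Ad(w)\fb$ contains a vector with nonzero components on all simple roots, which forces $w=1$.

Consider the morphism
$$\Phi:U^-\times\ft\times\ft\longrightarrow\fb^-\times\ft,\qquad
\Phi(u,h,h')=\bigl(\Ad(u)(E+h)-E-h',\ h'\bigr)$$
between affine spaces of the same dimension over $\bz$. Let $s\in\mathbf G_m$ act on $\fg$ by $s\Ad\check\rho(s)^{-1}$ and on $U^-$ by conjugation by $\check\rho(s)^{-1}$. Then $\Phi$ is equivariant and all weights are positive. By (a), the origin is the only point of $\Phi^{-1}(0)$ over any algebraically closed field. So $\Phi$ is finite, and hence flat. Let $R$ be the coordinate ring of $\Phi^{-1}(0\times\ft)$. It is a graded algebra, finite and projective over $S=\bz[\ft]$.

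Let $R'=H_T^*(G/B,\bz)$, with degrees halved. It is finite and free over $S$. Over $\bq$ the map $E+\fb^-\to\ft/W$ is a $U^-$-torsor \cite[Thm.~1.2]{Kos}. So $(h,h')$ identifies $\Spec R_\bq$ with $\ft\times_{\ft/W}\ft$. By Borel's presentation, $R_\bq=R'_\bq$ as graded $S$-algebras. Thus $R$ and $R'$ are both orders in a product of $|W|$ copies of the fraction field of $S$.

Let $S_p$ be the discrete valuation ring obtained by localizing $S$ at the prime ideal $pS$. We claim that both orders become maximal over $S_p$. The restrictions of the Schubert classes to the $T$-fixed points form a triangular matrix whose diagonal entries are products of roots. These are units in $S_p$, which proves the claim for $R'$. For $R$, let $h'$ be a geometric generic point of $\ft_{\mathbb F_p}$. No root vanishes on $h'$, so $E+h'$ is conjugate to $h'$. Hence there are at least $|W|$ cosets $gB$ with $\Ad(g^{-1})(E+h')\in\fb$. By (b) they give $|W|$ distinct points in the fiber of $\Spec R$ over $h'$. As $R$ has rank $|W|$, the algebra $R\otimes S_p$ is \'etale over $S_p$, and so is the maximal order.

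Since $S\otimes\bz_{(p)}=S_\bq\cap S_p$ and both modules are projective, we get $R\otimes\bz_{(p)}=R'\otimes\bz_{(p)}$. Now set $h'=0$ and reduce modulo $p$. We find that $H^*(G/B,\mathbb F_p)$ is the coordinate ring of the scheme
$$\{(u,h)\in U^-\times\ft:\ \Ad(u)(E+h)=E\}.$$
The tangent space of this scheme is the kernel of $(z,h)\mapsto[z,E]+h$. Its part of weight $d\geq2$ is the kernel of $\ad E$ on $\fg(-d)$. The dimension of this kernel is therefore the number of minimal generators of $H^*(G/B,\mathbb F_p)$ in codimension $d$.
\qed

\subsection{Powers of $E$}

Let $\kappa$ be the Killing form of $\fg$ divided by twice the dual Coxeter number. It is integral \cite{GN} and invariant under all automorphisms of $G$. It pairs opposite Chevalley basis vectors to $\pm1$ for long roots, and to $\pm2$ or $\pm3$ for short roots, according to the ratio of squared lengths. For a power $q$ of $p$, let $x\mapsto x^{[q]}$ be the iterated $p$-operation on $\fg_k$.

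\begin{lemma}\label{powers}
Let $G$ have exceptional type or type $D_4$. Let $L$ be the simple subgroup attached to a connected set $J$ of simple roots, and put $E_J=\sum_{\alpha\in J}E_\alpha$. Let $d\neq15$ be a $p$-exceptional degree of $L$. Then $q=d-1$ is a power of $p$, and the linear form $\kappa(E_J^{[q]},\,\cdot\,)$ is nonzero on $\fl(-q)_k$.
\end{lemma}
\proof Table 1 gives $q\in\{2,4,8\}$, $q\in\{3,9\}$ or $q=5$, for $p=2,3,5$ respectively. The element $E_J^{[q]}$ lies in $\fl(q)$. For $J'\subset J$, the projection onto the positive root spaces of $J'$ is the differential of a homomorphism of unipotent groups. It therefore sends $E_J^{[q]}$ to $E_{J'}^{[q]}$.

If $L=G_2$ then $p=2$ and $E_J^{[2]}$ is a short root vector, on which $\kappa$ takes the value $\pm3\neq 0$. In the other cases choose $J'$ of type $C_3$ if $(L,q)=(F_4,3)$, of type $E_6$ if $q=8$, and of type $E_7$ if $q=9$. In all remaining cases choose $J'$ of type $A_q$, consisting of long roots. Then $\kappa$ pairs the opposite root spaces of $J'$ perfectly over $k$. So it suffices to show that $E_{J'}^q\neq0$ in some representation.

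For $A_q$ and $C_3$ the natural module will do. For $E_6$ and $E_7$ use a minuscule module, in a basis of weight vectors where each $E_\alpha$ has entries $0$ and $1$ \cite{Green}. The entries of $E_{J'}^j$ count chains in the poset of weights. For $E_6$, the coordinates of $E_{J'}^j$ applied to the lowest weight vector are, for $j=4,\dots,8$,
$$(1,1),\qquad(2,1),\qquad(2,3),\qquad(2,5),\qquad(2,7,5).$$
For $E_7$ the same lists occur for $j=5,\dots,9$. The last one is nonzero modulo $2$ and modulo $3$.
\qed

\section{Construction of Kostant sections}\label{construction}

If $r=0$, then Lemmas \ref{dominant} and \ref{criterion} apply to $\fv=\{0\}$. In this section we assume $r>0$.

\subsection{Null vectors in a slice}\label{slice}

Let $H$ be a pinned reductive group, graded by an action of the form \eqref{action}. Let $J$ be a $\vt$-stable set of simple roots of $H$ with $\langle\alpha,\check\lambda\rangle\equiv1\bmod m$ for all $\alpha\in J$. Let $L$ be the derived group of the corresponding Levi subgroup, and put $E=\sum_{\alpha\in J}E_\alpha$. We write $\fn_0^-$ for the degree zero part of $\fn_L^-$ and $\fb_1^-$ for the degree one part of $\fb_L^-$.

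\begin{lemma}\label{null}
Over an algebraically closed field, suppose $\ad E:\fn_0^-\to\fb_1^-$ is injective. Let $\fu$ be a complement to its image which is graded by height. Then $E$ is the only vector in $E+\fu$ which is null for $H_0$.
\end{lemma}
\proof The co-character $2\check\rho$ lies in the maximal torus $T_0$ of $H_0$. It follows that $E$ is null and that $U^-\cap H_0$ is a maximal unipotent subgroup of $H_0$.

Let $x\in E+\fu$ be null. The vectors having only positive weights for a given co-character of $T_0$ form a subspace stable under a Borel subgroup of $H_0$ containing $T_0$. So the Hilbert--Mumford criterion and the Bruhat decomposition of $H_0$ give $u\in U^-\cap H_0$, and a co-character $\mu$ of $T_0$, such that $\Ad(u^{-1})x$ has only positive $\mu$-weights.

Write $u=u_Lu'$, where $u_L\in U_L^-$ and $u'$ lies in the unipotent radical of the negative parabolic subgroup attached to $J$. By uniqueness both factors are fixed by $\bfmu_m$. The vector $y=\Ad(u_L^{-1})x$ lies in $E+\fb_L^-$, and differs from $\Ad(u^{-1})x$ by an element of the nilradical of that parabolic. Hence $y$ also has only positive $\mu$-weights. So $\langle\alpha,\mu\rangle>0$ for all $\alpha\in J$, and $\mu$ has no positive weight on $\fb_L^-$. Therefore $y=E$ and $x=\Ad(u_L)E$.

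Suppose $u_L\neq1$. Its leading term for the height filtration of $U_L^-$ is a nonzero vector $z\in\fl(-j)$, for some $j\geq1$, and $z$ is fixed by $\bfmu_m$. The component of $x-E$ of height $1-j$ is $[z,E]$. This lies in $\fu\cap[E,\fn_0^-]=0$, which contradicts the injectivity of $\ad E$. So $x=E$.
\qed

\subsection{Inner gradings}

Take $H=G$ and $J$ as in Thm.~\ref{levi}, and let $A=\bz[1/N]$. We have
$$\fn_0^-=\bigoplus_{d>0,\ m\mid d}\fl(-d),\qquad \fb_1^-=\bigoplus_{d>0,\ m\mid d}\fl(1-d).$$
By Prop.~\ref{kernel} and the definition of $N$, the map $\ad E:\fn_0^-\to\fb_1^-$ is injective modulo every prime of $A$. Its image therefore has a complement $\fu$ over $A$ which is graded by height.

Over $\bc$ we have $[E,\fl(j)]=\fl(j+1)$ for $j\geq0$, so $\fu$ is a complement to $[\fl_0,E]$ in $\fl_1$. By Thms.~\ref{pan} and \ref{levi}, $E+\fu$ is a Kostant section for $V$ over $\bc$, and hence over $\bq$. In particular $\fu$ has rank $r$. Lemmas \ref{null}, \ref{dominant} and \ref{criterion} now show that $E+\fu$ is a Kostant section over $\bz[1/N]$.

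\subsection{Types ${}^2E_6$ and ${}^3D_4$}

For three of these gradings we take $H$ to be the fixed group of an involution. We then need the following standard consequence of Kempf's theory.

\begin{lemma}\label{kempf}
Over an algebraically closed field of characteristic not $2$, let $\sigma$ be an involution of $G$ commuting with $\bfmu_m$, and put $H=G^\sigma$. A vector in $\fh_1$ which is null for $G_0$ is null for $H_0$.
\end{lemma}
\proof Choose a $\sigma$-invariant length function on the co-characters of $G_0$. By \cite{Kempf}, the optimal co-characters for a nonzero null vector form a torsor under the unipotent radical $U$ of a parabolic subgroup of $G_0$. If $\sigma$ fixes the vector, it preserves $U$ and this torsor. The quotients of the derived series of $U$ are uniquely $2$-divisible, so $H^1(\langle\sigma\rangle,U)$ is trivial. Hence $\sigma$ fixes an optimal co-character, which then lies in $H_0$.
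\qed

\begin{lemma}\label{samedegrees}
Let $H=G$, or let $p$ be odd and $H=G^\sigma$ as above, with $\sigma$ defined over $\Lam$. Let $J,L,E$ be as in section \ref{slice}. Suppose that the grading of $\fl$ has degrees $d_1,\dots,d_r$ and that $\ad E$ is injective on $\fn_0^-\otimes k$. Then $V$ has a Kostant section over $\Lam$.
\end{lemma}
\proof Choose a complement $\fu$ to $[E,\fn_0^-]$ in $\fb_1^-$ over $\Lam$, graded by height. By Thm.~\ref{pan} we have $K[\fl_1]^{L_0}\simeq K[E+\fu]$, so $\fu$ has rank $r$. By Lemmas \ref{null}, \ref{kempf} and \ref{dominant}, restriction to $E+\fu$ is injective on $I(k)$ and on $I(K)$. Thus $I(K)\to K[\fl_1]^{L_0}$ is an injection of graded rings with the same Hilbert series, and is bijective. Now apply Lemma \ref{criterion}.
\qed

Assume $p\nmid N$. We verify the hypotheses of this lemma for each grading of positive rank.

\medskip
{\bf Principal gradings:\ } Take $L=H=G$. By Prop.~\ref{kernel}, $\ad E$ is injective on $\fn^-_k$ unless $(G,p)$ is $(E_6,3)$ or $(D_4,2)$. In these two cases its kernel is a line in $\fg(-d)$, with $d=4$ or $3$ respectively.

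We claim that $\vt$ acts trivially on this line. Since $d$ is not a degree of $W$, the map $\ad E:\fg(-d)\to\fg(1-d)$ is bijective over $K$. As $p\nmid e$, its kernel and cokernel over $k$ are then isomorphic $\vt$-modules. The form $\kappa(E^{[d-1]},\,\cdot\,)$ is $\vt$-invariant and vanishes on $[E,\fg]$. By Lemma \ref{powers} it is nonzero on the cokernel, which proves the claim.

Hence the line lies in $\fg_0$ only if $m\mid d$. These are the cases in which $p\mid N$.

\medskip
{\bf The other gradings of type ${}^3D_4$:\ } There are two of positive rank \cite{Levy2}, with Kac diagrams $1\,0\Lleftarrow0$ and $0\,1\Lleftarrow0$. Here $V$ is the $7$-dimensional module for $G_2$, or the module $\mathbf2\boxtimes\mathbf2$ for $\SL_2\times\SL_2$. In both cases the only degree is $2$. The first diagram is conjugate to $-1\,1\Lleftarrow0$. So in both cases we may take $H=G$ and let $J$ consist of the three end nodes of $D_4$. Then $L=\SL_2^3$ has no exceptional degrees, and its grading has the single degree $2$.

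\medskip
{\bf The other gradings of type ${}^2E_6$:\ } There are ten of positive rank, listed with their degrees in \cite[Table 23]{RLYG}. Table 3 gives un-normalized Kac coordinates for each, mostly taken from that table. They are checked with the normalization algorithm of \cite[2.2]{RLYG}. In Bourbaki's numbering, $s_1,s_2,s_3,s_4$ are the values of $\check\lambda$ on $\alpha_1,\alpha_3,\alpha_4,\alpha_2$, and $s_0+2s_1+3s_2+2s_3+s_4=m/2$.

\begin{center}
{\small Table 3: The non-principal gradings of positive rank in type ${}^2E_6$}
$$\begin{array}{cccccc}
\hline
\text{No.}&(s_0,\dots,s_4)&H&J&L&\text{degrees}\\
\hline
10_a&(-1,1,1,1,-1)&G&1,2,3&{}^2A_5&5\\
6_c&(2,1,1,1,-6)&G&1,2,3&{}^2A_5&3,6\\
6_g&(-3,0,1,1,1)&G&2,3,4&{}^2D_4&6\\
6_i&(0,1,1,0,-2)&G&1,2&{}^2(2A_2)&3\\
6_k&(0,1,1,2,-6)&G&1,2&{}^2(2A_2)&3\\
4_e&(-1,-1,1,1,0)&G&2,3&{}^2A_3&4\\
2_c&(0,1,1,-2,0)&G&1,2&{}^2(2A_2)&2,3\\
8_c&(1,1,1,1,-4)&C_4&0,1,2,3&C_4&8\\
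4_d&(1,1,1,-2,0)&C_4&0,1,2&A_3&4\\
10_c&(9,-5,1,1,1)&D_5T_1&\text{all}&{}^2D_5&5\\
\hline
\end{array}$$
\end{center}

The column $J$ lists nodes of the twisted affine diagram, except in the last row. In cases $8_c$ and $4_d$, $\sigma$ is the outer involution with Kac coordinates $(0,0,0,0,1)$. The induced grading of $H$ is inner, and the simple root vectors of $H$ have degrees $s_0,\dots,s_3$.

In case $10_c$, $\sigma$ is the inner involution which negates $E_{\alpha_1},E_{\alpha_6}$ and fixes the other simple root vectors. A base for $H$ consists of $\alpha_2,\dots,\alpha_5$ and the lowest root $\alpha_0$, and $J$ is the whole of this base. The root space of $\alpha_0$ is fixed by $\vt$, and $\langle\alpha_0,\check\lambda\rangle=-(2s_1+4s_2+3s_3+2s_4)=1$.

In every row, the degrees given for $L$ by Thm.~\ref{pan} agree with the degrees of $V$ in the last column. Since $p$ is odd, $\fl_k$ is the Lie algebra of a simply connected group of classical type, which has no $p$-exceptional degrees. So Lemma \ref{samedegrees} applies.

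\subsection{Types ${}^2A_n$ and ${}^2D_n$}

Here $p$ is odd. Let $M$ be the natural module for $G$ over $\Lam$. We construct a section through a smooth point of the null cone, as in \cite[8.8]{PV}, after putting that point in Jordan form over $\Lam$.

By \cite{Levy1} there is a Kostant section over $K$. So the quotient map $\pi:V_K\to\mathbf A^r$ is smooth at some null vector. As there are finitely many null orbits, it is smooth at a null vector $x$ whose orbit is open in the null cone. Then $[\fg_0,x]=\ker d\pi_x$ has codimension $r$.

By the graded Jacobson--Morozov theorem we may conjugate $x$ so that it lies in an $\mathfrak{sl}_2$-triple with terms in $\fg_1,\fg_0,\fg_{-1}$, whose co-character $\tau$ lies in $T_0$. We write $[j]$ for the $\tau$-weight spaces, which are defined over $\Lam$. Then $x\in V[2]$. Since $\ad x$ maps $\fg_0[0]$ onto $V[2]$, the orbit of $x$ under $Z_{G_0}(\tau)$ is open in $V[2]_K$.

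Consider the following open condition on $E\in V[2]$:
\begin{equation}\label{lefschetz}
E^j:M[-j]\longrightarrow M[j]\quad\text{is bijective for all }j>0.
\end{equation}
We claim that it holds at some $k$-point. The subalgebra $\mathfrak s=\oplus_{i\in\bz}\,\fg_i[2i]$ contains our triple over $K$, and $\mathfrak s[2]=V[2]$. It is the fixed algebra of the action $\zeta\mapsto\varrho(\zeta^2)\tau(\zeta)^{-1}$ of $\bfmu_{2m}$. In type $D$ this action comes from a homomorphism to the orthogonal group of $M$. In type $A$ the subgroup $\bfmu_m$ acts on $\fgl(M)$ by inner automorphisms, with fixed algebra of the form $\prod\End(M_a)$. The quotient $\bfmu_2$ acts on this algebra as the negative of an anti-involution.

In both types we get a $\tau$-stable decomposition $M=\oplus M_a$ over $\Lam$. The algebra $\mathfrak s$ is a direct sum of algebras $\mathfrak{so}(M_a)$ or $\mathfrak{sp}(M_a)$ for unimodular forms, and of algebras $\fgl(M_a)$ acting on a pair of dual summands. Over $K$, the triple splits each summand or pair of summands into an orthogonal sum of graded Jordan blocks and dual pairs of such blocks. In suitable bases these blocks and their forms have entries $0,\pm1$, so we may read them over $k$. Now a graded $k$-vector space with a nondegenerate form of given symmetry, pairing degree $j$ with degree $-j$, is determined by its graded dimension. We thus obtain an element of $\mathfrak s[2]_k$ satisfying \eqref{lefschetz}, as claimed.

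The lifts of this element to $\Lam$ are Zariski dense in $V[2]_K$. Choose a lift $E$ in the open orbit of $x$. It satisfies \eqref{lefschetz} over $\Lam$, so the Lefschetz decomposition expresses $M$ as a direct sum of Jordan blocks for $E$ over $\Lam$. Hence $\ad E$ has the same rank on $\fgl(M)$ over $k$ as over $K$, and its cokernel is torsion-free. In type $A$ we have $\fg_0=\fgl(M)_0$ and $V\subset\fgl(M)_1$. In type $D$, $\fg$ is a direct summand of the $\fg$-module $\fgl(M)$. In either case it follows that $V/[\fg_0,E]$ is free of rank $r$.

Let $\fu$ be a $\tau$-stable complement to $[\fg_0,E]$ in $V$. Its $\tau$-weights are $\leq0$, so the action $s^2\tau(s)^{-1}$ contracts $E+\fu$ to $E$. Over $K$, the restriction of $\pi$ to $E+\fu$ is equivariant and \'etale at $E$, so it is an isomorphism. Over $k$, the action map $G_0\times(E+\fu)\to V$ is smooth at $(1,E)$ and hence dominant, so restriction to $E+\fu$ is injective on $I(k)$. By Lemma \ref{criterion}, $E+\fu$ is a Kostant section over $\Lam$. This completes the proof of $1\Rightarrow2$.

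\section{Invariants which do not lift}\label{nonlift}

In this section we prove the implication $4\Rightarrow1$, in the following form.

\begin{prop}\label{extra}
If $p\mid N$ then $\bar I\neq I(k)$.
\end{prop}

We now let $L$ be a simple factor of the group in Thm.~\ref{levi} having a $p$-exceptional degree $d$ divisible by $m$. In the outer cases we let $L=G$, with $d=4$ for ${}^2E_6$ and $d=3$ for ${}^3D_4$. Let $E$ be the sum of the simple root vectors of $L$. The $\vt$-fixed part of $\fl(1-d)$ lies in $\fl_1$.

\begin{lemma}\label{obstruction}
Let $\phi\in k[\fg]^G$ be homogeneous of degree $d$. If $d\phi_E$ is nonzero on $\fl_1$, then $\phi|_V$ is not liftable.
\end{lemma}
\proof Suppose $f\in I(\Lam)$ is a homogeneous lift. Since $d$ is not a degree of the Weyl group of $L$, it is not a degree of the grading of $\fl$, by Thm.~\ref{pan}. So over $K$ the restriction of $f$ to $\fl_1$ is a sum of products of two invariants of positive degree. These all vanish at $E$. Hence $df_E$ vanishes on $\fl_1$, and so does its reduction $d\phi_E$.
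\qed

The proof of Prop.~\ref{extra} falls into three cases.

\medskip
{\bf Exceptional types and ${}^3D_4$, with $d\neq15$:\ } Let $q=d-1$ and
$$\phi(x)=\kappa(x,x^{[q]}).$$
This is a $G$-invariant polynomial of degree $d$. The derivative of $x\mapsto x^{[q]}$ at $x$ is $(\ad x)^{q-1}$, and $\kappa(x,[x,\,\cdot\,])=0$. Hence $d\phi_E=\kappa(E^{[q]},\,\cdot\,)$. By Lemma \ref{powers} this form is nonzero on $\fl(1-d)$. It is $\vt$-invariant and $p\nmid e$, so it is nonzero on the $\vt$-fixed part. Now apply Lemma \ref{obstruction}.

\medskip
{\bf Inner types $B_n$ and $D_n$:\ } Here $p=2$, and $L$ has type $B_l$ or $D_l$ with $d\leq l$. Map $G$ to the orthogonal group of a split quadratic space $M$ of dimension $2n'$, where $n'=n+1$ in type $B_n$ and $n'=n$ in type $D_n$. Let $b$ be the bilinear form on $M$. For $x\in\fg_k$ the form $b((t+x)v,w)$ is alternating. Its Pfaffian $P(t,x)$, normalized to be monic in $t$, satisfies $P(t,x)^2=\det(t+x)$. So the coefficient $\phi(x)$ of $t^{n'-d}$ is a $G$-invariant of degree $d$.

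Let $y$ be a root vector of height $1-d$ in the standard subsystem $A_{l-1}$ of $L$. For $c\in k$, the element $E+cy$ preserves an isotropic subspace $M'$ of dimension $l$ and acts as zero on $M'^\perp/M'$. On $M'$ it is a Jordan block plus one entry $c$, which closes a cycle of length $d$. Therefore
$$P(t,E+cy)=t^{n'-l}(t^l+ct^{l-d}).$$
So $d\phi_E(y)=1$, and Lemma \ref{obstruction} applies.

\medskip
{\bf The case $d=15$:\ } Here $p=2$ and $L=G=E_8$. If $m<15$ we can use $d=3$ or $5$ instead. So let $m=15$. The only degree of the grading is $30$, and it suffices to find a nonzero invariant of degree $15$.

The normalized Kac coordinates are $1$ on the nodes $0,1,4,6,8$ and $0$ on the others \cite[Table 5]{RLYG}. The derived group of $G_0$ is a product of copies of $\SL_2$ indexed by $i=2,3,5,7$. If $M_i$ are their standard modules, then
$$V_k=k\ \oplus\ M_3\ \oplus\ (M_2\otimes M_3\otimes M_5)\ \oplus\ (M_5\otimes M_7)\ \oplus\ M_7.$$
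Write a vector as $(a,v,X,Y,w)$. Contracting $X$ with $v\in M_3$, or with $Yw\in M_5$, gives $2\times2$ matrices $X(v)$ and $X(Yw)$. In characteristic $2$, Cayley's hyperdeterminant of $X$ is the square of
$$Q(X)=X_{000}X_{111}+X_{001}X_{110}+X_{010}X_{101}+X_{100}X_{011},$$
so $Q$ is invariant under $\SL_2^3$. Thus
\begin{equation}\label{fifteen}
\phi=a\cdot Q(X)\cdot\det Y\cdot\det X(v)\cdot\det X(Yw)
\end{equation}
is a nonzero invariant of the derived group of $G_0$. Its multidegree is $(1,2,6,4,2)$. These are the labels of the nodes $0,1,4,6,8$ in the affine diagram of $E_8$, so the center of $G_0$ also fixes $\phi$. Hence $\phi\in I(k)$, and it has degree $15$. This completes the proof of Prop.~\ref{extra}.
\qed

{\bf Remark:\ } In the last case $I(k)$ is a normal graded domain of dimension one, with all degrees divisible by $15$. So it is generated by \eqref{fifteen}. This polynomial is linear in $a$, so a general line parallel to the $a$-axis is a Kostant section over $k$. Thus the implication $5\Rightarrow1$ of Thm.~\ref{main} is false for $p=2$.

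\section{Kostant sections in odd characteristic}\label{odd}

It remains to prove $5\Rightarrow4$ for odd $p$. If $p\mid m$ or $r=0$ then $p\nmid N$, and condition 4 has already been proved. So assume that $p$ is odd, $p\nmid m$ and $r>0$. Choose $\zeta\in\Lam^\times$ of order $m$ and put $\theta=\varrho(\zeta)$.

\begin{lemma}\label{birational}
The rings $\bar I$ and $I(k)$ have the same field of fractions.
\end{lemma}
\proof We shall twice use the following fact. Let $\nu$ be an endomorphism of a split torus $T'$ over $\Lam$ such that $\ker\nu$ is smooth, and let $a\in T'(\Lam)$. Then every component of $\nu^{-1}(a)_K$ contains a $\Lam$-point. Indeed, if this fiber is nonempty then $a$ lies in the subtorus $\nu(T')$. So $\nu^{-1}(a)$ is a torsor under $\ker\nu$, and is trivial because $\Lam$ is strictly henselian. Finally, $\ker\nu$ is the product of a torus and a finite constant group.

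Let $T_{\rm ad}$ be the image of $T$ in the adjoint group. By \cite[4.1]{RLYG}, $\theta$ is conjugate over $K$ to an automorphism $\theta'$ normalizing $T$, whose $\zeta$-eigenspace $\fc$ in $\ft$ is a Cartan subspace. Write $\theta'=tn$, where $t\in T_{\rm ad}(K)$ and $n$ is defined over $\Lam$. Let $w$ be the action of $n$ on the torus. The equation $(tn)^m=1$ reads $\nu(t)=n^{-m}$, with $\nu=1+w+\cdots+w^{m-1}$. The torsion in the character group of $\ker\nu$ is killed by $m$, so $\ker\nu$ is smooth. Its identity component is $(1-w)T_{\rm ad}$. After conjugating by $T_{\rm ad}(K)$ we may therefore assume that $\theta'$ is defined over $\Lam$.

By section \ref{setup}, $\theta'$ is conjugate over $\Lam$ to an action of the form \eqref{action}, and hence to $\theta$. So we replace $\theta$ by $\theta'$. Now $\fc$ is a direct summand of $\ft_\Lam$ of rank $r$.

Since $G$ is simply connected we have $G_0=G^\theta$ \cite[8.1]{St}. Each element of $W(\fc)$ has a representative in $N_G(T)^\theta(K)$ \cite[7.1]{RLYG}. Write it as $n't'$, with $n'\in N_G(T)(\Lam)$ and $t'\in T(K)$. That it is fixed by $\theta$ means $(1-w)t'=n'^{-1}\theta(n')$. The kernel of $1-w$ is smooth, again because $p\nmid m$, so this equation has a solution in $T(\Lam)$. Thus $W(\fc)$ is represented in $G_0(\Lam)$. It acts faithfully on $\fc_k$ by Minkowski's lemma, since $p$ is odd and $\Lam$ is unramified.

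Null vectors are nilpotent and the elements of $\fc_k$ are semisimple, so $0$ is the only null vector in $\fc_k$. By Lemma \ref{dominant} and \eqref{dim} we get finite extensions
$$\bar I\ \subset\ I(k)\ \subset\ k[\fc]^{W(\fc)}\ \subset\ k[\fc].$$
Comparing Hilbert series at $t=1$ shows that $k[\fc]$ has rank $d_1\cdots d_r=|W(\fc)|$ over $\bar I$. This is also its rank over $k[\fc]^{W(\fc)}$. So the first three rings have the same field of fractions.
\qed

Now suppose that $V$ has a Kostant section over $k$, and let $x$ be its unique null vector. Lift the section in any way to an affine subspace $\fv$ over $\Lam$. Let $A$ be the completion of $I(\Lam)$ at the ideal generated by $p$ and the invariants of positive degree. Let $C\simeq\Lam[[y_1,\dots,y_r]]$ be the completion of $\Lam[\fv]$ at $x$. The ring $I(\Lam)$ is normal and of finite type over $\Lam$, hence excellent. So $A$ is a normal domain of dimension $r+1$.

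Restriction gives a local homomorphism $A\to C$. Modulo $p$ it is the completion of the finite extension $\bar I\subset I(k)\simeq k[\fv]$. Hence $C$ is finite over $A$, and $A\to C$ is injective because the dimensions agree. By Lemma \ref{birational}, the reduction of the $A$-module $C/A$ modulo $p$ has dimension less than $r$. So $C/A$ has dimension at most $r$ and is a torsion module. Thus $A$ and $C$ have the same field of fractions, and $A=C$ by normality.

Reducing modulo $p$, we see that $\bar I$ and $I(k)$ have the same completion. As they are graded, they are equal. This proves $5\Rightarrow4$ and completes the proof of Thm.~\ref{main}.
\qed

\end{document}
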